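# Charged Fields of Quasi-free Endomorphisms: A Short Proof for the CAR and CCR Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binnenhei proved that a quasi-free endomorphism of the CAR or CCR algebra is implemented by a Hilbert space of isometries exactly when it satisfies a Hilbert–Schmidt condition. He showed that this Hilbert space is itself a Fock space, and computed the action of the gauge group on it.

We give a short proof of this theorem. One argument covers Fermions and Bosons, with finite or infinite index, and it needs only the elementary theory of Fock space. The main step is a closed formula which completes the transformed one-particle space to a polarization. The product decomposition of implementable endomorphisms and the normal form of their implementers follow as corollaries.

## Introduction

A linear map $V$ which preserves the canonical anticommutation or commutation relations induces a *quasi-free endomorphism* $\varrho_V$ of the CAR or CCR algebra. If $V$ is invertible, the theorems of Shale [Sha62] and of Shale and Stinespring [SS65] decide whether a unitary operator on Fock space implements $\varrho_V$. If it is not, one asks instead for a family of isometries obeying the relations of a Cuntz algebra. In the theory of Doplicher and Roberts [DR72, DR90] such isometries are the charged fields, and the representation of the gauge group on their span $H(\varrho_V)$ is the charge of $\varrho_V$.

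Binnenhei solved this implementation problem in his thesis [Bin98b]; see also [Bin95, Bin98a, Bin99]. His main theorem, which he proves separately for the two algebras, has three parts.

- **Criterion.** $\varrho_V$ is implementable if and only if the off-diagonal part of $V$ is Hilbert–Schmidt.
- **Fock structure.** $H(\varrho_V)$ then has an explicit orthonormal basis, which identifies it with the Fock space over a space $\mathfrak k$ of dimension $-\frac12\operatorname{ind}V$.
- **Charge.** A gauge group commuting with $V$ acts on $H(\varrho_V)$ by second quantization of its action on $\mathfrak k$. For Fermions this action is multiplied by a determinant.

### What Is Done Here

**Review of the earlier proof.** We know of no proof other than Binnenhei's. It derives the criterion from the quasi-equivalence theorems of Powers and Størmer [PS70], Araki [Ara71], and Araki and Yamagami [AY82]. To apply them, it splits $\varrho_V$ into cyclic representations with the help of the duality theorems of Araki [Ara63] and Foit [Foi83]. It then extends a partial Fock state, by a minimization for Fermions and by spectral theory for Bosons. The implementers are defined through Wick ordered exponentials, whose convergence is taken from Ruijsenaars [Rui78]. Their intertwining and orthogonality relations are then verified, and their completeness is deduced from a product decomposition of $V$.

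The proof below uses none of the theorems just cited, and it does not assume the case of automorphisms. We construct one unitary operator
$$J:\mathcal F\otimes\mathcal F(\mathfrak k)\to\mathcal F,\qquad \varrho_V(F)=J(F\otimes\mathbf 1)J^*,$$
from which the Cuntz relations, the dimension and the charge can all be read off.

*Sections 1 and 2* fix the notation and prove that the Hilbert–Schmidt condition is necessary. The tool is a single identity for $n$-particle vectors.

*Section 3* uses the same identity to construct the vacuum vector of a polarization. It then solves the extension problem for both algebras by the formula
$$\mathfrak k=(\mathbf 1-VV^\dagger)\ker V_{11}^*.$$

*Section 4* constructs $J$ and proves the main theorem, Theorem 4.2.

*Section 5* recovers the product decomposition and the Wick ordered formulas of the thesis. The proof of the theorem does not depend on this section.

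**Sources of the ideas.** Implementing an automorphism by means of a Gaussian vacuum vector is classical, as is the analysis of the vacuum equation by particle number [Fri53, Ber66, Rui78, Seg81, PS86]. Recent accounts are [Rob12, DG13, NV22]. In particular Lemmas 3.2 and 3.3 are known, and we prove them to keep the argument complete. The plan of extending a partial Fock state, the role of the spaces $\mathfrak h$ and $\mathfrak k$, and the formulas of Section 5 are Binnenhei's.

Our formula for $\mathfrak k$ is an instance of the reduction of a Lagrangian subspace by an isotropic one, a standard operation of symplectic linear algebra. Ludewig and Roos [LR19] use a related closed range argument to compose Fermionic Lagrangians. What we contribute is the application of this operation in Lemma 3.4, and the direct proof which it makes possible.

## 1. Quasi-free endomorphisms and Fock space

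Let $\mathcal K=\mathcal K_1\oplus\mathcal K_2$ be a separable Hilbert space, with projections $P_1,P_2$ and an antiunitary involution $f\mapsto f^*$ which exchanges the summands. Inner products are linear in the second entry. We fix an orthonormal basis $(x_j)$ of $\mathcal K_1$.

For a bounded operator $A$ put $\bar Af=(Af^*)^*$. We regard $A_{mn}=P_mAP_n$ as a map $\mathcal K_n\to\mathcal K_m$, and write $A_{mn}^*$ for its adjoint. "Hilbert–Schmidt" is abbreviated to HS. We shall twice use that $A$ has closed range and finite dimensional kernel if $A^*A-\mathbf 1$ is compact.

Set $\epsilon=+1$ in the CAR case and $\epsilon=-1$ in the CCR case, and define
$$C=P_1+\epsilon P_2,\qquad \kappa(f,g)=\langle f,Cg\rangle,\qquad A^\dagger=CA^*C.$$
For a subspace $\mathcal M$, let $\mathcal M^*=\{f^*\mid f\in\mathcal M\}$, and let $\mathcal M^\sharp$ be its $\kappa$-orthogonal complement.

We write $\mathcal F(\mathcal H)$ for the antisymmetric (CAR) or symmetric (CCR) Fock space over $\mathcal H$, $\Omega$ for its vacuum, and $\Gamma$ for second quantization. The *algebraic tensors* are the finite linear combinations of the vectors
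$$|f_1,\dots,f_n\rangle=a^*(f_1)\cdots a^*(f_n)\Omega .$$
Let $\mathcal F=\mathcal F(\mathcal K_1)$, and let $\mathfrak D$ be its subspace of algebraic tensors. Let $\mathfrak E\supset\mathfrak D$ consist of the vectors $\phi$ whose $n$-particle components satisfy $\|\phi_n\|=O(q^n)$ for some $0<q<1$. The fields
$$\pi(f)=a^*(P_1f)+a(P_1f^*),\qquad f\in\mathcal K,$$
leave $\mathfrak D$ and $\mathfrak E$ invariant, by (F1) below. On $\mathfrak E$ the operator $\pi(f^*)$ is adjoint to $\pi(f)$, and
$$\pi(f^*)\pi(g)+\epsilon\,\pi(g)\pi(f^*)=\kappa(f,g)\mathbf 1.\tag{1.1}$$

We use the following textbook facts; see [BR81, §5.2] and [DG13].

- **(F1)** On $n$-particle vectors $\phi$, the operators $a(x)$ and $a^*(x)$ have norm at most $\sqrt{n+1}\,\|x\|$, and $\sum_j\|a(x_j)\phi\|^2=n\|\phi\|^2$.
- **(F2)** In the CAR case $\pi(f)$ is bounded. In the CCR case the unitary Weyl operators $w(f)=e^{i\pi(f)}$, $f=f^*$, are given on finite particle vectors by the exponential series.
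- **(F3)** The $C^*$-algebra $\mathfrak A$ generated by the $\pi(f)$ (CAR) or by the $w(f)$ (CCR) is irreducible.
- **(F4)** Concatenation of algebraic tensors defines a unitary $\mathcal F(\mathcal H)\otimes\mathcal F(\mathcal H')\to\mathcal F(\mathcal H\oplus\mathcal H')$. For $x\in\mathcal H$ it carries $a^*(x)\otimes\mathbf 1$ to $a^*(x)$ and $a(x)\otimes\mathbf 1$ to $a(x)$.

A *Bogoliubov operator* is a bounded operator $V$ on $\mathcal K$ with $\bar V=V$ and $V^\dagger V=\mathbf 1$. Its index is $\operatorname{ind}V=-\dim\ker V^\dagger$, which may be $-\infty$. It defines the endomorphism $\varrho_V$ of $\mathfrak A$ by $\pi(f)\mapsto\pi(Vf)$, respectively $w(f)\mapsto w(Vf)$. Since $V_{21}=\overline{V_{12}}$, the commutator $[P_1,V]$ is HS exactly when $V_{12}$ is.

A *gauge transformation* is a unitary Bogoliubov operator $U$ commuting with $P_1$. The unitary $\Gamma(U):=\Gamma(U_{11})$ satisfies $\Gamma(U)\pi(f)=\pi(Uf)\Gamma(U)$.

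**Definition 1.1.** The endomorphism $\varrho_V$ is *implementable* if there are bounded operators $\Psi_\alpha$ on $\mathcal F$ such that, with strongly convergent sums,
$$\Psi_\alpha^*\Psi_\beta=\delta_{\alpha\beta}\mathbf 1,\qquad\sum_\alpha\Psi_\alpha\Psi_\alpha^*=\mathbf 1,\qquad\varrho_V(F)=\sum_\alpha\Psi_\alpha F\Psi_\alpha^*\quad(F\in\mathfrak A).\tag{1.2}$$

Such operators belong to
$$H(\varrho_V)=\{\Psi\in\mathfrak B(\mathcal F)\mid\Psi F=\varrho_V(F)\Psi\text{ for all }F\in\mathfrak A\}.$$
By (F3) this is a Hilbert space, with $\Psi^*\Psi'=\langle\Psi,\Psi'\rangle\mathbf 1$.

The first lemma disposes of the unboundedness of the Bose fields.

**Lemma 1.2.**

*a) A nonzero subspace of $\mathfrak E$ which is invariant under all $\pi(f)$ is dense in $\mathcal F$.*

*b) Let $\Psi$ be bounded, with $\Psi\mathfrak D\subset\mathfrak E$ and $\Psi\pi(f)=\pi(Vf)\Psi$ on $\mathfrak D$ for all $f$. Then $\Psi\in H(\varrho_V)$.*

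*Proof.* In the CAR case this is immediate from (F2) and (F3). In the CCR case let $\|\phi_n\|\le Kq^n$. From (F1) and $\binom{n+k}{k}q^n(1-q)^k\le1$ we get
$$\frac{\|\pi(f)^k\phi_n\|}{k!}\le\frac{(2\|f\|)^k}{\sqrt{k!}}\binom{n+k}{k}^{1/2}Kq^n\le\frac{Kq^{n/2}}{\sqrt{k!}}\Bigl(\frac{2\|f\|}{\sqrt{1-q}}\Bigr)^k .$$
This is summable over $n$ and $k$, so $w(f)$ is given by its exponential series on all of $\mathfrak E$. Hence the closure of the subspace in a) is invariant under $\mathfrak A$, and (F3) applies. In b) we obtain $\Psi w(f)=w(Vf)\Psi$ on $\mathfrak D$, term by term. ∎

The second lemma is the estimate behind both directions of the criterion.

**Lemma 1.3.** *Let $S$ be a bounded linear or antilinear operator on $\mathcal K_1$, and let $\phi\ne0$ be an $n$-particle vector. Then*
$$\sum_j\|a(Sx_j)\phi\|^2\le n\|S\|^2\|\phi\|^2,$$
$$\sum_j\|a^*(Sx_j)\phi\|^2=\|S\|_{\rm HS}^2\|\phi\|^2-\epsilon\sum_j\|a(Sx_j)\phi\|^2,$$
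*where $\|S\|_{\rm HS}=\infty$ is allowed.*

*Proof.* By (F1) the map $x\mapsto a(x)\phi$ has HS norm $\sqrt n\,\|\phi\|$. Composition with $S$ multiplies this norm by at most $\|S\|$, which is the inequality. The identity follows by summing $\|a^*(y)\phi\|^2=\|y\|^2\|\phi\|^2-\epsilon\|a(y)\phi\|^2$ over $y=Sx_j$. ∎

## 2. Necessity of the Hilbert–Schmidt condition

**Proposition 2.1.** *If $H(\varrho_V)\ne\{0\}$, then $V_{12}$ is HS.*

*Proof.* Take an isometry $\Psi\in H(\varrho_V)$ and put $\phi=\Psi\Omega$. We have
$$\langle\pi(Vf^*)\xi,\phi\rangle=\langle\xi,\Psi\pi(f)\Omega\rangle,\qquad\xi\in\mathfrak D,\ f\in\mathcal K.$$
In the CAR case this is the intertwining relation. In the CCR case it follows for $f=f^*$ by differentiating $\langle w(-tVf)\xi,\phi\rangle=\langle\xi,\Psi w(tf)\Omega\rangle$ at $t=0$, and then for all $f$ by linearity.

For $f=x^*$ with $x\in\mathcal K_1$ the right side vanishes. Letting $\xi$ run through the $(n+1)$-particle vectors in $\mathfrak D$, we find
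$$a^*(V_{12}x^*)\phi_n=-a(V_{11}x)\phi_{n+2}.$$
Choose $n$ with $\phi_n\ne0$, take squared norms, and sum over $x=x_j$. Lemma 1.3 gives
$$\|V_{12}\|_{\rm HS}^2\|\phi_n\|^2\le\|V\|^2\bigl((n+2)\|\phi_{n+2}\|^2+n\|\phi_n\|^2\bigr)<\infty.\qquad∎$$

## 3. Polarizations

### 3.1. The vacuum vector of a polarization

**Definition 3.1.** A subspace $\mathcal M\subset\mathcal K$ is a *polarization* if $\mathcal M^\sharp=\mathcal M^*$, if $\kappa(m,m)>0$ for all nonzero $m\in\mathcal M$, and if $P_2|_{\mathcal M}$ is HS.

The first condition implies that $\mathcal M$ is closed.

**Lemma 3.2.** *Let $\mathcal M$ be a polarization. Then $\mathfrak h=\mathcal K_1\cap\mathcal M^*$ is finite dimensional. There is a unique operator $T:\mathcal K_1\to\mathcal K_2\ominus\mathfrak h^*$ with $T\mathfrak h=0$ and*
$$\mathcal M=\mathfrak h^*\oplus\{x+Tx\mid x\in\mathcal K_1\ominus\mathfrak h\}.\tag{3.1}$$
*It is HS and satisfies $\bar T=-\epsilon T^*$. In the CCR case $\mathfrak h=0$ and $\|T\|<1$. In both cases $\mathcal K$ is the direct sum of $\mathcal M$ and $\mathcal M^*$, and $\kappa$ defines an equivalent norm on $\mathcal M$.*

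*Proof.* Since $P_2|_{\mathcal M}$ is compact, $P_1|_{\mathcal M}$ has closed range and finite dimensional kernel. The kernel is $\mathcal M\cap\mathcal K_2=\mathfrak h^*$. The orthogonal complement of the range in $\mathcal K_1$ is $\mathcal K_1\cap\mathcal M^\sharp=\mathfrak h$. So $P_1$ maps $\mathcal M\ominus\mathfrak h^*$ bijectively onto $\mathcal K_1\ominus\mathfrak h$. On the latter space $T$ must be the inverse of this map followed by $P_2$, and this operator is HS.

For $x,y\in\mathcal K_1\ominus\mathfrak h$ we have
$$0=\kappa\bigl((x+Tx)^*,y+Ty\bigr)=\langle\bar Tx^*,y\rangle+\epsilon\langle x^*,Ty\rangle .$$
Both terms on the right vanish if $x$ or $y$ lies in $\mathfrak h$. Hence $\bar T=-\epsilon T^*$.

In the CAR case $\kappa$ is the inner product, and nothing remains to be shown. In the CCR case positivity forces $\mathfrak h^*=0$ and $\|Tx\|<\|x\|$ for $x\ne0$. A compact operator attains its norm, so $\|T\|<1$. This gives the equivalence of norms. It also shows that $\mathbf 1+T+\bar T$ is invertible, and this operator maps $\mathcal K_1$ onto $\mathcal M$ and $\mathcal K_2$ onto $\mathcal M^*$. ∎

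Put $Sx=(Tx)^*$. This is an antilinear HS operator on $\mathcal K_1$ with $\langle x,Sy\rangle=-\epsilon\langle y,Sx\rangle$. Define the pair creation operator
$$\Lambda=-\tfrac12\sum_ja^*(x_j)a^*(Sx_j).$$
On each $n$-particle space it acts, up to a constant, by tensoring with $\sum_jx_j\otimes Sx_j$ and (anti)symmetrizing. The last sum converges in $\mathcal K_1\otimes\mathcal K_1$ and does not depend on the basis. The operator $\Lambda$ commutes with all creation operators, and
$$[a(x),\Lambda]=-\tfrac12\sum_j\Bigl(\langle x,x_j\rangle a^*(Sx_j)-\epsilon\langle x,Sx_j\rangle a^*(x_j)\Bigr)=-a^*(Sx).\tag{3.2}$$

**Lemma 3.3.** *The series $e^\Lambda\Omega$ defines a vector in $\mathfrak E$. If $e_1,\dots,e_L$ is an orthonormal basis of $\mathfrak h$, then*
$$\Omega_{\mathcal M}=c\,a^*(e_1)\cdots a^*(e_L)\,e^\Lambda\Omega,\qquad c=\|e^\Lambda\Omega\|^{-1},\tag{3.3}$$
*is a unit vector in $\mathfrak E$ with $\pi(m^*)\Omega_{\mathcal M}=0$ for all $m\in\mathcal M$.*

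*Proof.* Let $\phi_{2k}=\Lambda^k\Omega/k!$ and $\phi_{2k+1}=0$. By (3.2),
$$a(x)\phi_{n+2}=-a^*(Sx)\phi_n.$$
Again take squared norms and sum over $x=x_j$. By (F1) and Lemma 1.3,
$$(n+2)\|\phi_{n+2}\|^2\le\bigl(\|T\|_{\rm HS}^2+n\theta\bigr)\|\phi_n\|^2,$$
where $\theta=0$ (CAR) or $\theta=\|T\|^2<1$ (CCR). So the norms decay geometrically. Thus $\phi=e^\Lambda\Omega$ lies in $\mathfrak E$, and $(a(x)+a^*(Sx))\phi=0$ for all $x\in\mathcal K_1$.

In particular $a(e_r)\phi=0$, which gives $\|\Omega_{\mathcal M}\|=1$. For $m=x+Tx$ with $x\perp\mathfrak h$, the operator $\pi(m^*)=a(x)+a^*(Sx)$ anticommutes with each $a^*(e_r)$ and annihilates $\phi$. For $m=e_r^*$, which occurs only in the CAR case, $\pi(m^*)=a^*(e_r)$ annihilates $\Omega_{\mathcal M}$ because $a^*(e_r)^2=0$. ∎

### 3.2. The polarization of a Bogoliubov operator

If $V$ is not surjective, then $V\mathcal K_1$ is too small to be a polarization. The next lemma supplies the missing part.

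**Lemma 3.4.** *Let $V$ be a Bogoliubov operator with $V_{12}$ HS, and put*
$$\mathfrak k_V=(\mathbf 1-VV^\dagger)\ker V_{11}^*,\qquad\mathfrak h_V=V_{12}(\ker V_{22}).$$
*Then $\mathcal M_V=V\mathcal K_1+\mathfrak k_V$ is a polarization, with $\mathcal M_V\cap\ker V^\dagger=\mathfrak k_V$ and $\mathcal K_1\cap\mathcal M_V^*=\mathfrak h_V$.*

*Proof.* The operator $Q=\mathbf 1-VV^\dagger$ satisfies $Q=Q^2=Q^\dagger=\bar Q$. It projects onto $\ker V^\dagger$ along $\operatorname{ran}V$, and these two spaces are $\kappa$-orthogonal. Put
$$\mathfrak n=\ker V_{11}^*=\{x\in\mathcal K_1\mid V^\dagger x\in\mathcal K_2\}.$$
Since $V_{11}^*V_{11}=P_1-\epsilon V_{21}^*V_{21}$, the range of $V_{11}$ is closed and therefore equals $\mathcal K_1\ominus\mathfrak n$. For $x\in\mathfrak n$ we have $V^\dagger x=\epsilon V_{12}^*x$, whence
$$P_2Qx=-\epsilon V_{22}V_{12}^*x,\qquad\kappa(Qx,Qx)=\|x\|^2-\epsilon\|V_{12}^*x\|^2.\tag{3.4}$$

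We first note a second description of $\mathfrak k_V=Q\mathfrak n$:
$$\mathfrak k_V=\{g\in\ker V^\dagger\mid P_2g\in\operatorname{ran}V_{22}\}.\tag{3.5}$$
The inclusion "$\subset$" follows from (3.4). Conversely, let $V^\dagger g=0$ and $P_2g=V_{22}u$ with $u\in\mathcal K_2$. Then $x=g-Vu$ lies in $\mathcal K_1$ and $V^\dagger x=-u$. So $x\in\mathfrak n$ and $g=Qx$.

*The complement.* Write a vector of $\mathcal K$ as $Vf+g$ with $g\in\ker V^\dagger$. It is $\kappa$-orthogonal to $V\mathcal K_1$ if and only if $f\in\mathcal K_2$. For $x\in\mathfrak n$ we have
$$\kappa(Qx,Vf+g)=\langle x,P_1g\rangle.$$
So the vector is $\kappa$-orthogonal to $\mathfrak k_V$ if and only if $P_1g\in\operatorname{ran}V_{11}$. By (3.5) this means $g^*\in\mathfrak k_V$. Thus $\mathcal M_V^\sharp=V\mathcal K_2+\mathfrak k_V^*=\mathcal M_V^*$, and $\mathcal M_V$ is closed.

*Positivity.* This is trivial for $\epsilon=1$. For $\epsilon=-1$ it holds on $V\mathcal K_1$ because $V^\dagger V=\mathbf 1$, and on $\mathfrak k_V$ by (3.4). The two summands are $\kappa$-orthogonal.

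*The HS condition.* The map $(f,x)\mapsto Vf+Qx$ from $\mathcal K_1\oplus\mathfrak n$ onto the closed space $\mathcal M_V$ has a bounded right inverse. Followed by $P_2$ it becomes $(f,x)\mapsto V_{21}f-\epsilon V_{22}V_{12}^*x$, which is HS. Hence $P_2|_{\mathcal M_V}$ is HS.

*The two intersections.* The first is clear from $V^\dagger V=\mathbf 1$. For the second, note that $\mathfrak h_V=\mathcal K_1\cap V\mathcal K_2\subset\mathcal K_1\cap\mathcal M_V^*$. Conversely, any $x\in\mathcal K_1\cap\mathcal M_V^*$ is $\kappa$-orthogonal to $V\mathcal K_1$ and so lies in $\mathfrak n$. Write $x=Vu+g$ with $u\in\mathcal K_2$ and $g\in\mathfrak k_V^*$. Then $g=Qx$ lies in $\mathfrak k_V\cap\mathfrak k_V^*$, which is zero by positivity. Hence $x\in\mathfrak h_V$. ∎

## 4. The implementers and their charge

From now on, polarizations and their closed subspaces are regarded as Hilbert spaces with inner product $\kappa$.

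**Proposition 4.1.** *Let $V$ be a Bogoliubov operator, $\mathcal M$ a polarization containing $V\mathcal K_1$, and $\mathfrak k=\mathcal M\cap\ker V^\dagger$. Then $\dim\mathfrak k=-\frac12\operatorname{ind}V$. The formula*
$$J\bigl(|f_1,\dots,f_n\rangle\otimes|g_1,\dots,g_l\rangle\bigr)=\pi(Vf_1)\cdots\pi(Vf_n)\,\pi(g_1)\cdots\pi(g_l)\,\Omega_{\mathcal M}\tag{4.1}$$
*defines a unitary $J:\mathcal F\otimes\mathcal F(\mathfrak k)\to\mathcal F$, and*
$$\varrho_V(F)=J(F\otimes\mathbf 1)J^*,\qquad F\in\mathfrak A.\tag{4.2}$$

*Proof.* Every $m\in\mathcal M$ is $\kappa$-orthogonal to $V\mathcal K_2\subset\mathcal M^*$. Hence $V^\dagger m\in\mathcal K_1$ and $m-VV^\dagger m\in\mathfrak k$. So $\mathcal M$ is the $\kappa$-orthogonal sum of $V\mathcal K_1$ and $\mathfrak k$. Applying $\mathbf 1-VV^\dagger$ to $\mathcal K=\mathcal M+\mathcal M^*$ shows that $\ker V^\dagger$ is the direct sum of $\mathfrak k$ and $\mathfrak k^*$. This gives the dimension.

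Consider the vectors $\pi(m_1)\cdots\pi(m_n)\Omega_{\mathcal M}$ with $m_i\in\mathcal M$. By (1.1) and Lemma 3.3, the operators $\pi(m)$ and $\pi(m^*)$ act on them by the same rules by which $a^*(m)$ and $a(m)$ act on the vectors $|m_1,\dots,m_n\rangle$ of $\mathcal F(\mathcal M)$. These rules determine all inner products. Therefore
$$|m_1,\dots,m_n\rangle\mapsto\pi(m_1)\cdots\pi(m_n)\Omega_{\mathcal M}$$
defines an isometry $\mathcal F(\mathcal M)\to\mathcal F$. The image of the algebraic tensors lies in $\mathfrak E$. It is invariant under all $\pi(f)$, because $\mathcal K=\mathcal M+\mathcal M^*$. By Lemma 1.2a the isometry is onto.

The map $(f,g)\mapsto Vf+g$ is a unitary from $\mathcal K_1\oplus\mathfrak k$ onto $\mathcal M$. So (F4) turns our isometry into the unitary $J$ of (4.1). On algebraic tensors we have $J(\pi(f)\otimes\mathbf 1)=\pi(Vf)J$ for $f\in\mathcal K_1$ and for $f\in\mathcal K_2$, hence for all $f$. By Lemma 1.2b, the operator $\xi\mapsto J(\xi\otimes\eta)$ belongs to $H(\varrho_V)$ for every algebraic tensor $\eta$. This implies (4.2). ∎

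**Theorem 4.2** (Binnenhei). *Let $V$ be a Bogoliubov operator of the CAR or CCR algebra, of finite or infinite index.*

*a) $\varrho_V$ is implementable if and only if $V_{12}$ is HS.*

*Suppose that this is the case. Let $\mathcal M$ be $\mathcal M_V$, or any other polarization containing $V\mathcal K_1$, and put $\mathfrak h=\mathcal K_1\cap\mathcal M^*$ and $\mathfrak k=\mathcal M\cap\ker V^\dagger$. For $\mathcal M_V$ these spaces are $\mathfrak h_V$ and $\mathfrak k_V$.*

*b) With $J$ given by (4.1) and (3.3), put $\Psi_\eta\xi=J(\xi\otimes\eta)$. Then $\eta\mapsto\Psi_\eta$ is a unitary from $\mathcal F(\mathfrak k)$ onto $H(\varrho_V)$, and the image of any orthonormal basis implements $\varrho_V$. In the CAR case*
$$\dim H(\varrho_V)=2^{-\frac12\operatorname{ind}V}.$$
*In the CCR case the dimension is $1$ if $\operatorname{ind}V=0$, and $\infty$ otherwise.*

*c) Let $G$ be a group of gauge transformations which commute with $V$ and leave $\mathcal M$ invariant; for $\mathcal M_V$ the latter is automatic. Then $\mathfrak h$ and $\mathfrak k$ are $G$-invariant, and*
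$$\Gamma(U)\Psi_\eta\Gamma(U)^*=\det(U|_{\mathfrak h})\,\Psi_{\Gamma(U|_{\mathfrak k})\eta},\qquad U\in G.$$
*Thus $H(\varrho_V)\simeq\det_{\mathfrak h}\otimes\,\mathcal F(\mathfrak k)$ as unitary representations of $G$. In the CCR case the determinant is $1$.*

*Proof.* a), b) Necessity is Proposition 2.1. If $V_{12}$ is HS, then Lemma 3.4 provides a polarization to which Proposition 4.1 applies.

Unitarity of $J$ gives $\Psi_\eta^*\Psi_{\eta'}=\langle\eta,\eta'\rangle\mathbf 1$, and (4.2) gives $\Psi_\eta\in H(\varrho_V)$. Let $(\eta_\alpha)$ be an orthonormal basis of $\mathcal F(\mathfrak k)$, and put $\Psi_\alpha=\Psi_{\eta_\alpha}$. Then
$$\sum_\alpha\Psi_\alpha F\Psi_\alpha^*=J(F\otimes\mathbf 1)J^*=\varrho_V(F).$$
Together with the special case $F=\mathbf 1$, this proves (1.2). If $\Psi\in H(\varrho_V)$ is orthogonal to all $\Psi_\alpha$, then $\Psi=\sum_\alpha\Psi_\alpha\Psi_\alpha^*\Psi=0$. So $\eta\mapsto\Psi_\eta$ is onto. The dimensions follow from $\dim\mathfrak k=-\frac12\operatorname{ind}V$.

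c) A unitary $U$ which commutes with $P_1$ and $V$ also commutes with $V_{11}^*$ and $V^\dagger$. So $G$ preserves $\mathcal M_V$.

If $G$ preserves $\mathcal M$, it preserves $\mathfrak h$ and $\mathfrak k$. It also commutes with $T$, by the uniqueness in Lemma 3.2. Since $\Lambda$ does not depend on the basis $(x_j)$, it commutes with $\Gamma(U)$. Now (3.3) gives $\Gamma(U)\Omega_{\mathcal M}=\det(U|_{\mathfrak h})\Omega_{\mathcal M}$, and (4.1) yields
$$\Gamma(U)J=\det(U|_{\mathfrak h})\,J\bigl(\Gamma(U)\otimes\Gamma(U|_{\mathfrak k})\bigr).$$
This is the assertion. ∎

*Remarks.*

1. If $\operatorname{ind}V\ne0$, the line through $\Psi_\Omega$ is a proper $G$-invariant subspace. So the charge of a non-surjective endomorphism is always reducible.
2. The thesis states b) and c) for the range of a particular basis projection $P_V$, which has $P_V-P_1$ HS and $P_VV=VP_1$. The range of any such basis projection is a polarization containing $V\mathcal K_1$. We have allowed a general $\mathcal M$ so that the theorem covers that choice as well as ours.

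## 5. Product decomposition and normal form of implementers

Let $V_{12}$ be HS, and let $\mathcal M\supset V\mathcal K_1$ be a polarization with $\mathfrak h=\mathfrak h_V$, for instance $\mathcal M_V$. We keep the notation $T,\Lambda,e_r,c$ of Section 3.

**Corollary 5.1.** *One has $V=U_VW_V$, where $U_V$ is an invertible Bogoliubov operator with $U_V-\mathbf 1$ HS, and $W_V$ is a Bogoliubov operator commuting with $P_1$.*

*Proof.* The HS operator $Y=T+\bar T$ satisfies $\bar Y=Y=-Y^\dagger$. Moreover $\mathbf 1-Y^2=\mathbf 1+\epsilon(T^*T+TT^*)$ is positive and invertible, and commutes with $P_1$. Hence
$$U_T=(\mathbf 1+Y)(\mathbf 1-Y^2)^{-1/2}$$
is an invertible Bogoliubov operator with $U_T-\mathbf 1$ HS. By (3.1) it maps $\mathfrak h^*\oplus(\mathcal K_1\ominus\mathfrak h)$ onto $\mathcal M$.

Let $R$ exchange each $e_r$ with $e_r^*$ and fix $(\mathfrak h\oplus\mathfrak h^*)^\perp$; in the CCR case $R=\mathbf 1$. Then $U_V=U_TR$ maps $\mathcal K_1$ onto $\mathcal M$. Therefore $W_V=U_V^{-1}V$ maps $\mathcal K_1$ into itself, and by conjugation $\mathcal K_2$ into itself. ∎

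Formula (4.1) already describes the implementers explicitly. To bring them into normal form, put
$$A=V_{11}+\epsilon T^*V_{21},\qquad B=(V_{22}^*-V_{12}^*T^*)V_{21},\qquad\Delta=\tfrac12\sum_j\pi(Bx_j)a(x_j).$$
The sum converges on $\mathfrak D$, because $\sum_j\langle x_j,f\rangle Bx_j=Bf$. The operator $\Delta$ maps $\mathfrak D$ into itself and removes two particles. Since $\Lambda$ commutes with creation operators, Lemma 3.3 shows that $e^\Lambda$ maps $\mathfrak D$ into $\mathfrak E$. So
$$X=e^\Lambda\,\Gamma(A)\,e^\Delta:\mathfrak D\to\mathfrak E$$
is well defined. It is the factorized form of the Wick ordered exponential ${:}\exp(\frac12b(H)){:}$ of [Bin98b], with $H_{12}=-T^*$, $H_{11}=A-P_1$ and $H_{21}=B$.

Let $(g_j)$ be an orthonormal basis of $\mathfrak k$. Let $\eta_\alpha$ be the normalization of $|g_{\alpha_1},\dots,g_{\alpha_l}\rangle$, where $\alpha_1\le\dots\le\alpha_l$, with strict inequalities in the CAR case. Put $\Psi_\alpha=\Psi_{\eta_\alpha}$.

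In the CCR case let $\psi_j$ be the isometric part in the polar decomposition of the closure of $\pi(g_j)$. In the CAR case put
$$\Theta=\Gamma(-\mathbf 1),\qquad\psi(f)=i\pi(f)\Theta,\qquad\psi_j=\psi(g_j),$$
and write $e_r=Ve_r'$ with $e_r'\in\ker V_{22}$.

**Corollary 5.2.** *On $\mathfrak D$ one has, up to a phase depending on $\alpha$,*
$$\Psi_\alpha=c\,\psi_{\alpha_1}\cdots\psi_{\alpha_l}\tilde X.$$
*Here $\tilde X=X$ in the CCR case, and in the CAR case*
$$\tilde X=\sum_{s=0}^L\sum_\sigma(-1)^{L-s}\operatorname{sign}\sigma\;\psi(e_{\sigma(1)})\cdots\psi(e_{\sigma(s)})\,X\,\psi(e'_{\sigma(s+1)})\cdots\psi(e'_{\sigma(L)}).$$
*The inner sum runs over the permutations which increase on $\{1,\dots,s\}$ and on $\{s+1,\dots,L\}$.*

*Proof.* Call a linear map $Z:\mathfrak D\to\mathfrak E$ *covariant* if $Z\pi(f)=\pi(Vf)Z$ for all $f\in\mathcal K_1$. Such a map is determined by $Z\Omega$. Each $\Psi_\alpha$ is covariant by (4.1).

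From $\bar T=-\epsilon T^*$ and $V_{11}^*V_{12}=-\epsilon V_{21}^*V_{22}$ one obtains $A^*V_{12}=\bar B=-\epsilon B^*$. The adjoint of the computation (3.2) then gives $[\Delta,a^*(f)]=\pi(Bf)$. For $f\in\mathcal K_1$ we now move $\pi(Vf)=a^*(V_{11}f)+a(V_{12}f^*)$ through the three factors of $X$:
$$\pi(Vf)X=e^\Lambda\bigl(a^*(Af)+a(V_{12}f^*)\bigr)\Gamma(A)e^\Delta=e^\Lambda\Gamma(A)\bigl(a^*(f)+\pi(Bf)\bigr)e^\Delta=Xa^*(f).$$
So $X$ is covariant, and $X\Omega=e^\Lambda\Omega$.

*CCR case.* It follows that $\Psi_\Omega=cX$ on $\mathfrak D$. Let $v=\Psi_\alpha\xi$ with $\xi\in\mathfrak D$, and let $j$ occur $n$ times in $\alpha$. By (4.1), $\pi(g_j^*)\pi(g_j)v=(n+1)v$. Hence
$$\psi_jv=(n+1)^{-1/2}\pi(g_j)v=\Psi_{\alpha'}\xi,$$
where $\alpha'$ is $\alpha$ with one more entry $j$. Induction on $l$ finishes this case.

*CAR case.* By (1.1), $[\pi(f),\psi(g)]=i\langle f^*,g\rangle\Theta$. Thus the $\psi_j$ commute with all $\pi(Vf)$. If $Z$ is covariant, then so is $\Theta Z\Theta$, and so is
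$$\delta_r(Z)=\psi(e_r)Z-\Theta Z\Theta\,\psi(e_r').$$
Indeed, for each of the two products $Z'$ on the right one finds $\pi(Vf)Z'-Z'\pi(f)=i\langle f^*,e_r'\rangle\Theta Z$. Also $\delta_r(Z)\Omega=\psi(e_r)Z\Omega$, since $e_r'\in\mathcal K_2$.

Therefore $c\,\psi_{\alpha_1}\cdots\psi_{\alpha_l}\,\delta_1\cdots\delta_L(X)$ is covariant. As $e^\Lambda\Omega$ is even, its value on $\Omega$ is a phase times $\pi(g_{\alpha_1})\cdots\pi(g_{\alpha_l})\Omega_{\mathcal M}=\Psi_\alpha\Omega$. So it equals $\Psi_\alpha$ up to that phase.

It remains to expand $\delta_1\cdots\delta_L(X)$. Since $X$ is even, $\delta_r$ contributes the sign $-(-1)^{L-r}$ when it places its factor on the right. Moving this factor into increasing order changes the sign to $-(-1)^t$, where $t$ counts the indices greater than $r$ that stand on the left. The product of these signs is $(-1)^{L-s}\operatorname{sign}\sigma$. Hence $\delta_1\cdots\delta_L(X)=\tilde X$. ∎

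*Remark.* These are the formulas of [Bin98b]. There the normalization constant is written as $c=\det_{\mathcal K_1}(P_1+\epsilon T^*T)^{-\epsilon/4}$, by the classical formula for the norm of a Gaussian vector [Rui78]. None of the proofs above needs this value.

## What Is Not Done Here

The thesis contains further results which we have not revisited. They concern non-implementable endomorphisms, the connected components of the semigroups, statistics operators, the charges that can occur, and localized examples.

Our argument is also confined to Fock representations, since Lemma 1.3 uses the particle number and Proposition 4.1 uses irreducibility. It does not address Binnenhei's question about implementation in arbitrary quasi-free states.
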